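\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newenvironment{prueba}{\noindent\textbf{Proof:}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A short proof of the classification of quasi-ordinary cuspidal foliations in $(\C^3,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and motivation}

We are interested in a class of singular holomorphic foliations in $(\C^3,0)$ that can be recovered from the holonomy of a single component of an exceptional divisor. Fix positive integers $p$, $q$, and write $d=\gcd(p,q)$, $p=dp'$, $q=dq'$. The foliations are given by
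\begin{equation}\label{omega}
\omega=\dd(z^2+u^d)+u^kh(u)\,\dd z,\qquad u=x^{p'}y^{q'},
\end{equation}
where $k\geq1$, $h\in\C\{u\}$ and $h(0)\neq0$.

If $u$ is regarded as a coordinate, \eqref{omega} is the usual form of a nilpotent singularity in the plane. There, the classification by holonomy goes back to Moussu \cite{Mo} and Cerveau and Moussu \cite{CM} for $2k>d$, to Meziani \cite{Me} for $2k=d$, and to Berthier, Meziani and Sad \cite{BMS} for $2k<d$. In dimension three, Fern\'andez-S\'anchez and Mozo-Fern\'andez \cite{FM} named these foliations quasi-ordinary cuspidal. They proved that the holonomy of one component $\tilde D$ of the divisor classifies them.

Their proof describes a complete reduction of singularities, in three cases according to the parities of $p$ and $q$. A conjugation of the holonomies is first spread along $\tilde D$ by lifting paths. It is then extended to the singular points by the classification of simple singularities \cite{CeMo}, which builds on \cite{MM,MR}. Local first integrals carry it over the other components, and Hartogs' theorem brings it down to $(\C^3,0)$. The later works \cite{FMN,FM2} follow the same scheme. The local step has been simplified, in the plane, by Diaw and Loray \cite{DL}. They show that the Taylor coefficients of the conjugation along a separatrix extend to the singular point, by comparison with a formal normal form. See Chaves \cite{Ch} for vector fields in higher dimension.

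The purpose of this note is to replace all that comes after the lifting of paths by one computation. Restricted to a suitable surface, the conjugation multiplies a transverse coordinate $s$ by a series $\sum\lambda_n(t)s^n$. Each $\lambda_n$ is a single-valued solution of a linear equation of order one, with singular points $1$, $-1$, $\infty$. This forces $\lambda_n$ to be a polynomial, and the bound on its degree is exactly what makes the series a function of $(u,z)$. The argument is the same for all parities and for all values of $k$. It needs no reduction of singularities, no local or two-dimensional classification theorem, and no first integrals. The lifting of paths comes from \cite{MM,Mo,CM}, and the idea of extending Taylor coefficients is that of \cite{DL}. What we add is their global determination as polynomials, which also disposes of the rest of the divisor.

Two points that are not explicit in the statement of \cite{FM} must be included in it. When there are two separatrices, they have to be matched in the right order. And when both foliations have $2k=d$, their eigenvalue quotients have to agree, since the holonomy only sees them modulo integers. Without these provisos the statement is false, as the final remark shows. In every other case the equality of the quotients is automatic.

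The note is arranged as follows. Section 2 contains the two facts on differential equations that we use. In Section 3 we compute the singular points on the divisor and recall the hypotheses of \cite{FM}. Section 4 gives a canonical form and defines the exceptional holonomy. The classification is proved in Section 5. There we also prove the invariance of the holonomy, which \cite{FM} takes as evident. The main implication does not depend on it.

We write $\diff(\C,0)$ for the group of germs of biholomorphisms of $(\C,0)$, and $\rho(x,y,z)=(u,z)$. Two foliations, given by $\Omega_1$ and $\Omega_2$, are conjugated if $\Phi^*\Omega_2\wedge\Omega_1=0$ for a germ of biholomorphism $\Phi$. If exactly one of $p$, $q$ is even, we assume that it is $p$.

\section{Simple singularities and a linear equation}

The only theorem on foliations that we quote is the one of Briot and Bouquet \cite{BB}: \emph{if $F(\sigma,v)$ is holomorphic at the origin, $F(0,0)=0$, and $\partial_vF(0,0)$ is not a positive integer, then $\sigma v'=F(\sigma,v)$ has exactly one holomorphic solution with $v(0)=0$.}

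The following lemma takes the place of the classification of simple singularities.

\begin{lema}\label{lineal}
Let $c$, $n$ be positive integers, and let $\kappa\in\C$ be such that the numbers $\mu_\pm=(1\pm\kappa)/2$ are not in $\Q_{<0}$. Let $L$ be holomorphic on $\C\setminus\{1,-1\}$, and suppose that
\[
M=c(t^2-1)L'-n(t+\kappa)L
\]
is a polynomial of degree at most $n/c$. Then $L$ is a polynomial of degree at most $n/c$.
\end{lema}

\begin{prueba}
Put $E=(t-1)^{n\mu_+/c}(t+1)^{n\mu_-/c}$. Then $(L/E)'=M/\bigl(c(t^2-1)E\bigr)$. Integrating on slit neighbourhoods of $1$, $-1$ and $\infty$, we see that $L$ grows at most like a power at these points. Being single-valued, $L$ is rational.

Suppose that $L$ has a pole of order $j\geq1$ at $\pm1$. In
\[
\frac{L'}{L}-\frac nc\Bigl(\frac{\mu_+}{t-1}+\frac{\mu_-}{t+1}\Bigr)=\frac{M}{c(t^2-1)L}
\]
the right-hand side is regular at that point. Taking residues gives $\mu_\pm=-cj/n$, which is excluded. So $L$ is a polynomial. If its degree $j$ were greater than $n/c$, then $M$ would have degree $j+1$, because $cj-n\neq0$.
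\end{prueba}

\section{Singular points on the divisor}

Let us regard \eqref{omega} as a form in the plane $(u,z)$, and put
\[
r=\min(d,2k),\qquad u=\sigma^2,\qquad z=\sigma^r\tau,\qquad \eta(\sigma)=\sigma^{2k-r}h(\sigma^2).
\]
Then
\[
\sigma^{-2r}\omega=(2\tau+\eta)\,\dd\tau+N\,\frac{\dd\sigma}{\sigma},\qquad
N=r\tau(2\tau+\eta)+2d\,\sigma^{2(d-r)}.
\]
The singular points on $\sigma=0$ are the roots $\tau_+$, $\tau_-$ of $N(0,\tau)$. When they are distinct, we define
\[
\kappa=\frac{\tau_++\tau_-+\eta(0)}{\tau_+-\tau_-},\qquad
\mu_\pm=\frac{1\pm\kappa}{2}=\frac{2\tau_\pm+\eta(0)}{2(\tau_\pm-\tau_\mp)}.
\]
There are three cases. The restrictions in the last two are those of \cite[Section 3]{FM}.

\begin{enumerate}
\item $2k>d$. The roots are $\pm i$, and $\kappa=0$.

\item $2k=d$. The roots are those of $2\tau^2+h(0)\tau+2$. It is assumed that
\[
h(0)^2\neq\frac{(16+\varrho)^2}{16+2\varrho}\qquad\text{for all }\varrho\in\Q_{\geq0}.
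\]
The value $\varrho=0$ says that the roots are distinct, and then $\kappa^2=h(0)^2/(h(0)^2-16)$. The other values say that $\kappa\neq\pm(1+16/\varrho)$.

\item $2k<d$. We take $\tau_+=0$ and $\tau_-=-h(0)/2$, so $\kappa=1$. The point $\tau_-$ is a saddle-node. It is assumed that its centre manifold, the unique formal invariant graph $\tau=T_-(\sigma)$ through it, converges.
\end{enumerate}

We denote by $\Sigma_{pq}$ the set of foliations conjugated to one of the foliations \eqref{omega} with these restrictions. In all cases
\begin{equation}\label{nores}
\mu_+,\ \mu_-\notin\Q_{<0}.
\end{equation}
Moreover, exactly one invariant holomorphic graph $\tau=T_\pm(\sigma)$ passes through each point $(0,\tau_\pm)$. If $\mu_\pm=0$, this is the assumption of case (3). Otherwise, apply the theorem of Briot and Bouquet to $\sigma\tau'=-N/(2\tau+\eta)$. The derivative of the right-hand side with respect to $\tau$ at that point is $-r/\mu_\pm$, which is not a positive integer.

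\section{Canonical form and exceptional holonomy}

The next form refines \cite[Proposition 1]{FM}, where $g$ depends on $u$ and $z$, and $u^r$ has the opposite sign (which a rescaling of $x$ changes). Forms of this shape are known in the plane \cite{CM,L,SZ}. We give a direct proof.

\begin{prop}\label{canonica}
Every foliation in $\Sigma_{pq}$ is defined, in suitable coordinates, by
\begin{equation}\label{Omega}
\Omega=\dd(z^2-u^r)+g(u)\,(2u\,\dd z-rz\,\dd u),
\end{equation}
where $g\in\C\{u\}$ and $ug(u)=\kappa u^{r/2}+o(u^{r/2})$.
\end{prop}

\begin{prueba}
The map $(\sigma,\tau)\mapsto(-\sigma,(-1)^r\tau)$ fixes $u$ and $z$, so it permutes the two invariant graphs. Hence, if $z_\pm=\sigma^rT_\pm(\sigma)$, the functions $m=(z_++z_-)/2$ and $(z_+-z_-)^2$ are holomorphic in $u$. The second one has order $r$. So there is a unit $v(u)$ such that $\tilde u=uv(u)$ satisfies $\tilde u^{r/2}=(z_+-z_-)/2$. Put $\tilde z=z-m(u)$. The curve $\tilde z^2=\tilde u^r$ is invariant, and
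\[
\omega=2(\tilde z+\tilde ug)\,\dd\tilde z+(A_1\tilde z+A_0)\,\dd\tilde u,\qquad \tilde ug=m+\tfrac12u^kh,
\]
with $g,A_0,A_1\in\C\{\tilde u\}$.

Evaluate $\omega$ on the field $2\tilde u\,\partial_{\tilde u}+r\tilde z\,\partial_{\tilde z}$, which is tangent to this curve. The result is a quadratic polynomial in $\tilde z$, with leading coefficient $2r$, that vanishes on the curve. It is therefore $2r(\tilde z^2-\tilde u^r)$. This gives $A_1=-rg$ and $A_0=-r\tilde u^{r-1}$, which is \eqref{Omega}. Also,
\[
\frac{\tilde ug}{\tilde u^{r/2}}=\frac{T_++T_-+\eta}{T_+-T_-}
\]
takes the value $\kappa$ at the origin. Finally, the change of coordinates lifts to $(\C^3,0)$ as $(x\,v(u)^{1/p'},\,y,\,z-m(u))$.
\end{prueba}

Write $P=rp'$, $Q=rq'$ and $f=z^2-x^Py^Q$. By our convention on $p$ and $q$, the integers $Q$ and $r$ have the same parity. If $r$ is even, the invariant surface $f=0$ has two components $z=\pm u^{r/2}$. The change $z\mapsto-z$ exchanges their names, and replaces $g$, $\kappa$ by $-g$, $-\kappa$.

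Let $b=0$ if $P$ is even, and $b=1$ if $P$ is odd. Consider the integers
\[
e=p'+bq',\qquad c=\frac{re}{2}=\frac{P+bQ}{2},
\]
and the chart
\[
\pi(s,w,t)=(s,\ s^bw,\ s^ct),\qquad\text{in which}\quad u=s^ew^{q'}.
\]
We have
\begin{equation}\label{carta}
\frac{\pi^*\Omega}{2s^{2c}}=c(t^2-w^Q)\frac{\dd s}{s}+\frac12\,\dd(t^2-w^Q)+\frac{ug(u)}{s^c}\Bigl(\dd t-\frac Q2\,t\,\frac{\dd w}{w}\Bigr),
\end{equation}
and $ug(u)/s^c$ is holomorphic and divisible by $w$. So
\[
D^\circ=\{s=0,\ w(t^2-w^Q)\neq0\}
\]
is contained in a leaf, and the fibres of $(s,w,t)\mapsto(w,t)$ are transverse to it. This is the Hopf fibration of \cite{FM}. Lifting the loops of $D^\circ$ based at $(w,t)=(1,0)$, we get the \emph{exceptional holonomy} $\gamma\mapsto h_\gamma\in\diff(\C,0)$, written in the coordinate $s$. When $b=0$ there is no harm in taking $w=1$. Indeed, $\Omega$ is defined near the whole $y$-axis, and $D^\circ$ retracts by deformation into $\{|w|<\varepsilon\}$.

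Let us check that this is the holonomy of the component $\tilde D$ of \cite{FM}. If $b=0$, that component is the last one created by $c$ blow-ups over the $y$-axis, with equation $z=x^ct$. If $b=1$, it is created by blowing up the origin after the substitution $z=x^{(P-1)/2}y^{(Q-1)/2}t'$, and over $w\neq0$ this is again our chart. The later centres do not meet $D^\circ$. Thus, if $\mathcal S$ is the singular set of the reduced foliation, $D^\circ$ is the complement of a proper analytic subset of $\tilde D\setminus\mathcal S$. In particular $\pi_1(D^\circ)\to\pi_1(\tilde D\setminus\mathcal S)$ is onto.

Let $\alpha$, $\beta$ be generators of the latter group, as in \cite{FM}. We only use that they generate it. A germ $\Psi$ then conjugates two couples $(h_\alpha,h_\beta)$ if and only if it conjugates the holonomies of all the loops of $D^\circ$.

On the surface $w=1$ we have $(u,z)=(s^e,s^ct)$, and \eqref{carta} becomes
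\begin{equation}\label{edo}
c(t^2-1)\frac{\dd s}{\dd t}=-s\,\bigl(t+a(s)\bigr),\qquad a(s)=s^{e-c}g(s^e)=\kappa+O(s).
\end{equation}

\section{Analytic classification}

Let $\gamma_\pm$ be simple loops around $t=\pm1$ in the line $w=1$, and let $\delta$ be the loop $|w|=1$ in $t=0$. We write $h_\pm$ for the holonomy of $\gamma_\pm$.

\begin{prop}\label{holonomia}
\begin{enumerate}
\item $h_\delta(s)=\zeta s$, where $\zeta=\exp(-2\pi iq'/e)$ is a primitive $e$-th root of unity.
\item $h_\pm'(0)=\exp(-2\pi i\mu_\pm/c)$.
\item If two foliations of $\Sigma_{pq}$ have the same multipliers $h_\pm'(0)$, they have the same $r$. They also have the same $\kappa$, unless both satisfy $2k=d$.
\end{enumerate}
\end{prop}

\begin{prueba}
On $z=0$ we have $\Omega=-\dd(u^r)$. So $s^ew^{q'}$ is constant along the lifts of $\delta$. As $\gcd(q',e)=1$, we get (1). Linearizing \eqref{edo} at $s=0$ gives (2).

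The product of the multipliers is $\exp(-2\pi i/c)$. It determines $c$, which increases strictly with $r$ when $p$ and $q$ are fixed. So $r$ is determined, and $\mu_\pm$ are determined modulo $\Z$. If $r<d$, both foliations have $\kappa=1$. If one of them has $2k>d$, the numbers $\mu_\pm$ of the other lie in $\frac12+\Z$. They add up to $1$ and are not negative, by \eqref{nores}, so both equal $\frac12$.
\end{prueba}

From now on $\Omega_1$, $\Omega_2$ are canonical forms \eqref{Omega} of two foliations of $\Sigma_{pq}$, and the index $j$ marks the objects attached to $\Omega_j$. We first check that our data do not depend on the coordinates.

\begin{prop}\label{invariancia}
If the foliations are conjugated, then $r_1=r_2$. Moreover, $\kappa_1=\kappa_2$ and the exceptional holonomies are conjugated, possibly after changing $z$ into $-z$ in $\Omega_2$ when $r_2$ is even.
\end{prop}

\begin{prueba}
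Let $\Phi=(X,Y,Z)$ be a conjugation.

\emph{It preserves the surface $f=0$.} This surface is invariant, and it is a union of analytic arcs through the origin. So it suffices to see that every such arc on which $\Omega$ vanishes lies in $f=0$. If $u\equiv0$ on the arc, then $\dd(z^2)=0$ on it, and $f\equiv0$. Otherwise, after a ramified change of parameter, write $u=s^e$ and $z=s^ct$, with $s$ holomorphic, $s(0)=0$, and $t$ meromorphic. If $f\not\equiv0$, then \eqref{edo} gives
\[
c\,\frac{\dd s}{s}+\frac{t+a(s)}{t^2-1}\,\dd t=0.
\]
Take residues. If $t(0)\neq\pm1,\infty$, we get $\ord s=0$. If $t(0)=\infty$, we get $\ord z=0$. If $t(0)=\pm1$, we get $\mu_\pm\in\Q_{<0}$. All three are impossible. Hence $f_2\circ\Phi=Uf_1$ for a unit $U$.

\emph{It preserves weights.} The ideal generated by $f$ and its derivatives is
\[
J=(z,\ x^{P-1}y^Q,\ x^Py^{Q-1}),
\]
and $\Phi^*J_2=J_1$. It has multiplicity $P-1$ along the $y$-axis and $Q-1$ along the $x$-axis. So $r_1=r_2$. If $b=0$, then $P\geq2$, and $\Phi$ either preserves the $y$-axis or sends it to the $x$-axis. In the second case $P=Q$, and we compose $\Phi$ with the exchange of $x$ and $y$, which preserves $\Omega_2$. Give $x$, $y$, $z$ the weights $1$, $b$, $c$. Since $Z\in J$, the functions $X$, $Y$, $Z$ now have weighted orders at least $1$, $b$, $c$. Let $X_0$, $Y_0$, $Z_0$ be their parts of these weights.

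\emph{It acts trivially on loops.} Suppose that $c\geq2$. Then $X_0$ and $Y_0$ do not involve $z$, and $Z_0^2-X_0^PY_0^Q=U_0f$, where $U_0$ is a unit of weight zero. Compare the powers of $z$ and use unique factorization. We obtain
\[
(X_0,Y_0,Z_0)=(Ax,By,Cz),\qquad C^2=A^PB^Q,
\]
after exchanging $x$ and $y$ if necessary when $b=1$ and $P=Q$. Here $A$, $B$, $C$ are units of weight zero: functions of $y$ if $b=0$, and constants if $b=1$. Therefore $\Phi$ lifts to the chart $\pi$, and on $s=0$ it is
\[
(w,t)\longmapsto\bigl(BA^{-b}w,\ CA^{-c}t\bigr)=\bigl(\exp(2\ell)\,w,\ \pm\exp(Q\ell)\,t\bigr)
\]
for some $\ell$ of weight zero. We can make the sign $+$, by adding $\pi i$ to $\ell$ if $r$ is odd, and by the change $z\mapsto-z$ if $r$ is even. Replacing $\ell$ by $\theta\ell$, $0\leq\theta\leq1$, gives a homotopy to the identity within $D^\circ$ (for small $|w|$ if $b=0$).

Suppose that $c=1$. Then $\pi$ is a chart of the ordinary blow-up of the $y$-axis ($P=2$) or of the origin ($P=Q=1$), and $\Phi$ lifts to this blow-up. In the divisor, which is $\PP^1\times(\C,0)$ or $\PP^2$, the complement of the curve $t^2=w^Q$ is a leaf. Its fundamental group is cyclic, generated by the meridian $\gamma_+$. Using $z\mapsto-z$ if $r$ is even, we may assume that $\Phi$ preserves each component of the curve. It then fixes the class of $\gamma_+$.

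In both cases the holonomies are conjugated. If $r$ is odd, $\kappa_1=\kappa_2=0$. If $r$ is even, $\Phi$ preserves the branch $t=w^{Q/2}$ of the singular set. So it preserves the quotient of eigenvalues $-\mu_+/c$ along that branch, and $\kappa_1=\kappa_2$.
\end{prueba}

We can now prove the theorem of \cite{FM}.

\begin{teo}\label{principal}
Let $\Omega_1$, $\Omega_2$ be canonical forms of two foliations of $\Sigma_{pq}$. The foliations are analytically conjugated if and only if, possibly after exchanging the names of the two separatrices of $\Omega_2$ when $r_2$ is even, the following conditions hold:
\begin{enumerate}
\item[(a)] $r_1=r_2$ and $\kappa_1=\kappa_2$;
\item[(b)] there is $\Psi\in\diff(\C,0)$ with $\Psi\circ h^1_\gamma=h^2_\gamma\circ\Psi$ for $\gamma=\alpha,\beta$.
\end{enumerate}
Under \textup{(a)} and \textup{(b)}, a conjugation is given by $(\Lambda x,\Lambda^by,\Lambda^cz)$, for a unit $\Lambda\in\C\{u,z\}$.
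\end{teo}

By Proposition \ref{holonomia}, condition (a) follows from the conjugation of the holonomies, except when both foliations satisfy $2k=d$.

\medskip
\begin{prueba}
The conditions are necessary by Proposition \ref{invariancia}. Suppose that they hold, so that $\Psi$ conjugates the holonomies of all the loops of $D^\circ$.

\emph{Step 1: lifting of paths.} Let $\gamma$ be a path from $0$ to $t$ in $\C\setminus\{1,-1\}$. Let $H^j_\gamma\in\diff(\C,0)$ be the transport along $\gamma$ given by the equation \eqref{edo} of $\Omega_j$. Define $\lambda$ by
\[
s\,\lambda(s,t)=H^2_\gamma\circ\Psi\circ(H^1_\gamma)^{-1}(s).
\]
By hypothesis, this germ does not depend on $\gamma$. So $\lambda$ is holomorphic near each point $(0,t)$ with $t\neq\pm1$, and
\[
\lambda=\sum_{n\geq0}\lambda_n(t)s^n,\qquad \lambda_n\ \text{holomorphic on }\C\setminus\{1,-1\}.
\]
The map $\phi(s,t)=(s\lambda,t)$ sends the solutions of the first equation to those of the second. Near $(0,0)$ it is the only map with this property that fixes $t$ and restricts to $\Psi$ on $t=0$.

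\emph{Step 2: $\lambda_n$ is a polynomial of degree at most $n/c$.} Write $a_j=\kappa+\hat a_j$, with $\hat a_j(0)=0$. Differentiating $s\lambda$ along a solution of the first equation, we get
\[
c(t^2-1)\,\partial_t\lambda-(t+\kappa)\,s\,\partial_s\lambda
=\hat a_1(s)\,(\lambda+s\,\partial_s\lambda)-\lambda\,\hat a_2(s\lambda).
\]
The constant term in $s$ gives $\lambda_0'=0$, so $\lambda_0=\Psi'(0)$. For $n\geq1$, the coefficient of $s^n$ gives
\[
c(t^2-1)\lambda_n'-n(t+\kappa)\lambda_n=M_n,
\]
where $M_n$ is a linear combination, with constant coefficients, of products $\lambda_{n_1}\cdots\lambda_{n_m}$ with $n_1+\dots+n_m<n$. By induction, $M_n$ is a polynomial of degree at most $n/c$. By \eqref{nores} and Lemma \ref{lineal}, so is $\lambda_n$.

\emph{Step 3: $\lambda$ is a holomorphic function of $(u,z)$.} The map $R(s,t)=(\zeta s,\zeta^{-c}t)$ fixes $u=s^e$ and $z=s^ct$, so it preserves both equations. On $t=0$ it is the rotation $h^1_\delta=h^2_\delta$, which commutes with $\Psi$. The uniqueness in Step 1 gives $R^{-1}\circ\phi\circ R=\phi$, that is, $\lambda\circ R=\lambda$.

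Let $\sum l_{n,j}s^nt^j$ be the Taylor series of $\lambda$ at $(0,0)$. If $l_{n,j}\neq0$, then $n-cj\geq0$ by Step 2, and $e$ divides $n-cj$ by the invariance under $R$. Hence
\[
\lambda(s,t)=\Lambda(s^e,s^ct),\qquad \Lambda(u,z)=\sum_{m,j\geq0}l_{em+cj,\,j}\,u^mz^j.
\]
Cauchy's inequalities give $|l_{n,j}|\leq K^{1+n+j}$ for some $K$, so $\Lambda$ converges. It is a unit, since $\Lambda(0,0)=\Psi'(0)$.

\emph{Step 4: conclusion.} The map $(s,t)\mapsto(s^e,s^ct)$ is a local biholomorphism outside $s=0$, and it takes $\phi$ to
\[
\varphi(u,z)=(\Lambda^eu,\ \Lambda^cz).
\]
So $\varphi^*\Omega_2\wedge\Omega_1=0$ in the plane $(u,z)$, first on an open set and then identically. Now put
\[
\Phi(x,y,z)=(\Lambda x,\ \Lambda^by,\ \Lambda^cz),\qquad \Lambda=\Lambda(x^{p'}y^{q'},z).
\]
This is a germ of biholomorphism, and $\rho\circ\Phi=\varphi\circ\rho$ because $e=p'+bq'$. Pulling back by $\rho$, we obtain $\Phi^*\Omega_2\wedge\Omega_1=0$ in $(\C^3,0)$.
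\end{prueba}

\begin{rem}
Neither the condition on $\kappa$ nor the exchange of the separatrices can be left out. In \eqref{omega}, take $2k=d$ and $h$ constant, with $h^2=16\kappa^2/(\kappa^2-1)$ and $\kappa$ not real. The foliation belongs to $\Sigma_{pq}$, and $a(s)\equiv\kappa$. Its holonomy is linear, with $h_\pm(s)=\exp(-\pi i(1\pm\kappa)/c)\,s$.

The values $\kappa=i$ and $\kappa=i+2c$ give the same holonomy representation. However, the foliations are not conjugated, by Proposition \ref{invariancia}. On the other hand, $\kappa=i$ and $\kappa=-i$ give foliations conjugated by $z\mapsto-z$, whose multipliers $h_+'(0)$ are different.
\end{rem}

\end{document}
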